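\documentclass[12pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\usepackage{fullpage}

\title[A short proof of Kumchev's theorem]{A short proof of Kumchev's theorem on sums of two fractional powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

There are about $x^{1/c}$ numbers of the form $[m^c]$ up to $x$, so for $1 < c < 2$ one may hope that every large integer is a sum of two of them. Deshouillers \cite{De} proved this for $c < \frac 43$. Gritsenko \cite{Gr} raised the bound to $\frac{55}{41}$, and Konyagin \cite{Ko} raised it to $\frac 32$.

Much less is known about the equation
\begin{equation}\label{eq}
  [m^c] + [p^c] = n,
\end{equation}
in which $m$ is a positive integer and $p$ is a prime. Balanzario, Garaev and Zuazua \cite{BGZ} solved it for almost all $n$ when $1 < c < \frac{17}{11}$, and Kumchev \cite[Theorem 1]{Ku} solved it for all large $n$ when $1 < c < \frac{16}{15}$. Later, Petrov and Tolev \cite{PT} showed that $m$ can be taken to be an almost prime if $c < \frac{29}{28}$, and Yu \cite{Yu} extended Kumchev's range to $c < \frac{11}{10}$. In this note we give a short proof of Kumchev's theorem, which covers a slightly longer range than his at no extra cost.

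\begin{theorem}\label{th1}
  Let $1 < c < \frac{15}{14}$. Then \eqref{eq} has a solution for every integer $n \ge n_0(c)$.
\end{theorem}

The proofs in \cite{Ku, PT} require bounds for sums over primes with phases of the shape $hx^c + j(n - x^c)^{1/c}$. The two terms can cancel in the second derivative, both before and after differencing. This is why Kumchev needs a hybrid of the second- and third-derivative tests, together with a case analysis in $h$ and $j$ for each of the two kinds of bilinear sums.

We avoid these sums altogether. If $m^c + p^c$ is very close to $n + 1$, then \eqref{eq} holds unless $p^c$ is very close to an integer. The two coincidences occur together so rarely that we can afford to count such occurrences over all integers, forgetting that $p$ is prime. The frequency $h$ then appears only in a plain sum over integers, and the phase in the sum over primes never degenerates. The only number-theoretic results we quote are van der Corput's second-derivative test and Chebyshev's estimates.

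Treating \eqref{eq} as a problem of Diophantine approximation is Kumchev's idea. The closest precedent for our reduction is his bound for the exceptional set \cite[\S5]{Ku}. There he also uses a logarithmically narrowed window and counts the integers $k$ with $k^c$ near an integer. That count, however, involves the one condition only, and a weight depending on $p^c$ stays in his sums over primes. Our Lemma \ref{l2} uses standard devices: Vaughan's identity \cite{Va}, and a subdivision before Cauchy's inequality, as in Heath-Brown \cite{HB}. We do not reach Yu's range. (We quote his result from \cite[\S1.3]{Yo}; our comparison of methods is with \cite{Ku, PT}.)

\medskip

\noindent
\textbf{Notation.} As usual, $[\theta]$ is the integer part of $\theta$, $\|\theta\|$ is its distance to $\mathbb Z$, and $e(\theta) = e^{2\pi i\theta}$. The letter $p$ denotes a prime, and $\mu$ and $\Lambda$ are the functions of M\"obius and von Mangoldt. Constants implied by $O$, $\ll$ and $\asymp$ depend at most on $c$. Throughout, $1 < c < \frac{15}{14}$ and $n$ is large in terms of $c$.

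\section{Proof of Theorem \ref{th1}: the reduction}

Put $\gamma = 1/c$ and
\begin{gather*}
  N = n + 1, \qquad X = \tfrac 13 N^{\gamma}, \qquad I = (X, 2X], \qquad g(x) = (N - x^c)^{\gamma}, \\
  \eta = (\log X)^{-2}, \qquad \delta = \tfrac 14 \eta X^{1 - c}.
\end{gather*}
It is enough to find a prime $p \in I$ with
\begin{equation}\label{good}
  \|g(p)\| < \delta \qquad \text{and} \qquad \|p^c\| \ge \tfrac 12\eta.
\end{equation}
Indeed, let $m$ be the integer nearest to $g(p)$. As $X \le g(p) \le 3X$, we have $0 < m < 4X$, and the mean value theorem gives
\[
  |m^c - (N - p^c)| \le c(4X)^{c - 1}\|g(p)\| < 2X^{c - 1}\delta = \tfrac 12\eta \le \|N - p^c\|.
\]
Hence $[m^c] = [N - p^c]$, and this equals $n - [p^c]$ because $p^c$ is not an integer.

For $0 < \rho < \frac 12$, let $\Phi_\rho(\theta) = \max(0, 1 - \|\theta\|/\rho)$. Consider the sums
\[
  A = \sum_{p \in I} (\log p)\,\Phi_\delta(g(p)), \qquad B = \sum_{k \in I} \Phi_\eta(k^c)\,\Phi_\delta(g(k)),
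\]
where $k$ runs over all the integers in $I$. If no prime in $I$ satisfies \eqref{good}, then $\Phi_\eta(p^c) > \frac 12$ for every $p$ that contributes to $A$, and so $A \le 2B\log 2X$. Since $\eta\log 2X \to 0$, the theorem will follow from the estimates
\begin{equation}\label{goal}
  A \gg \delta X, \qquad B \ll \eta\delta X.
\end{equation}

\section{Bounds on two exponential sums}

We use the second-derivative test in the following form \cite[Theorem 2.2]{GK}. Let $L \ge 1$, let $J$ be an interval of length at most $L$, and let $f$ be a real $C^2$-function with $0 < \lambda_1 \le |f''| \le \lambda_2$ on $J$. Then
\begin{equation}\label{vdc}
  \sum_{k \in J} e(f(k)) \ll (L\lambda_2 + 1)\lambda_1^{-1/2}.
\end{equation}
Differentiation gives
\[
  g''(x) = -(c - 1)x^{c - 2}w(x), \qquad \text{where} \quad w(x) = N(N - x^c)^{\gamma - 2}.
\]
On $[X, 2X]$ we have $N - x^c \asymp N \asymp X^c$. Thus $w$ and $w' = (2c - 1)x^{c - 1}w/(N - x^c)$ are positive there, and
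\begin{equation}\label{der}
  w \asymp X^{1 - c}, \qquad w' \asymp X^{-c}, \qquad -g'' \asymp X^{-1}, \qquad -(x^2g'')' = (c - 1)(x^cw)' \asymp 1.
\end{equation}

The first lemma will be used for $B$. A crude bound suffices, so we simply discard the terms where the second derivative is small.

\begin{lemma}\label{l1}
  Let $h, j$ be integers, not both zero, and put $F = |h|X^c + |j|X$. Then
  \[
    \sum_{k \in I} e\big( hk^c + jg(k) \big) \ll F^{2/3}.
  \]
\end{lemma}

\begin{proof}
  The phase $f(x) = hx^c + jg(x)$ has $f''(x) = (c - 1)x^{c - 2}(ch - jw(x))$. Let $x_0$ minimize $|ch - jw(x)|$ on $[X, 2X]$. If $j \ne 0$, then $ch - jw$ is monotone, and so
  \[
    |ch - jw(x)| \ge |w(x) - w(x_0)| \gg X^{-c}|x - x_0| \qquad (x \in I).
  \]
  If $j = 0$, then $|ch| \ge 1 \ge X^{-c}|x - x_0|$. In either case,
  \[
    |x - x_0|X^{-2} \ll |f''(x)| \ll FX^{-2} \qquad (x \in I).
  \]
  There are $O(F^{2/3})$ terms with $|k - x_0| \le F^{2/3}$. The others fill at most two intervals. Since $F \ge X$, each of these contributes $\ll (F/X)(F^{2/3}X^{-2})^{-1/2} = F^{2/3}$ by \eqref{vdc}.
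\end{proof}

The second lemma will be used for $A$.

\begin{lemma}\label{l2}
  For every integer $j \ne 0$,
  \[
    \sum_{k \in I} \Lambda(k)e(jg(k)) \ll |j|^{1/6}X^{11/12}(\log X)^2.
  \]
\end{lemma}

\begin{proof}
  By conjugation and the trivial bound, we may assume that $1 \le j \le X^{1/2}$. Define $U \in [1, X^{1/6}]$ by
  \[
    jU^3 = X^{1/2},
  \]
  so that the bound to be proved is $XU^{-1/2}(\log X)^2$. Let
  \begin{equation}\label{b}
    b(v) = \sum_{d \mid v, \; d > U} \Lambda(d) = \log v - \sum_{d \mid v, \; d \le U} \Lambda(d).
  \end{equation}
  Then $0 \le b(v) \le \log v$, and $b(v) = 0$ for $v \le U$. M\"obius inversion gives Vaughan's identity in the form $\Lambda(k) = \sum_{uv = k} \mu(u)b(v)$ for $k > U$. Our sum is therefore
  \[
    \sum_{uv \in I} \mu(u)b(v)e(jg(uv)) = S_1 + S_2,
  \]
  where $S_1$ contains the terms with $u \le U$ and $S_2$ those with $u > U$.

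  For a positive integer $q \le U^2$, the function $t \mapsto jg(qt)$ has second derivative of size $jq^2/X$ when $qt \in I$. Hence \eqref{vdc} gives, for every interval $J \subseteq I$,
  \[
    \sum_{t : \, qt \in J} e(jg(qt)) \ll (jq + 1)(jq^2/X)^{-1/2} \ll (jX)^{1/2}.
  \]
  Insert the last expression in \eqref{b} into $S_1$. We apply this bound with $q = u$ to the term $\log v$, after partial summation, and with $q = ud$ to the term $\Lambda(d)$. As $u, d \le U$, we get
  \[
    S_1 \ll U^2(jX)^{1/2}\log X = U^{1/2}X^{3/4}\log X \le XU^{-1/2}\log X.
  \]

  Every non-zero term of $S_2$ has $u, v > U$. Split $S_2$ according as $u \le X^{1/2}$ or $u > X^{1/2}$. In the second part $v \le 2X^{1/2}$, and there we interchange the names $u$ and $v$. Each part is then $\log 2X$ times a sum of the form
  \[
    T = \sum_{U < u \le 2X^{1/2}} \alpha_u \sum_{v : \, uv \in I} \beta_v \, e(jg(uv)), \qquad |\alpha_u|, |\beta_v| \le 1.
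  \]
  For an integer $r$ with $1 \le r \le 2X^{1/2}/U$, let $T_r$ be the part of $T$ with $rU < u \le (r + 1)U$, and put $L = X/(rU)$. In $T_r$, the variable $u$ takes at most $2U$ values and $L/2 < v < 2L$. By Cauchy's inequality in $v$,
  \[
    |T_r|^2 \ll L \sum_{u_1, u_2} \bigg| \sum_{v : \, u_1v, \, u_2v \in I} e(f(v)) \bigg|, \qquad f(v) = jg(u_1v) - jg(u_2v),
  \]
  with $u_1, u_2 \in (rU, (r + 1)U]$. The inner sum is $O(L)$ when $u_1 = u_2$. Otherwise, the last estimate in \eqref{der} shows that throughout the interval of summation
  \[
    |f''(v)| = \frac {j}{v^2} \bigg| \int_{u_2v}^{u_1v} \big( x^2g''(x) \big)' \, dx \bigg| \asymp \frac {j|u_1 - u_2|}{L}.
  \]
  By \eqref{vdc}, the inner sum is then $\ll (jUL)^{1/2}$, and this is $\ll L/U$ because $jU^3 = X^{1/2} \le 2L$. Therefore
  \[
    |T_r|^2 \ll L\big( UL + U^2 \cdot L/U \big) \ll UL^2,
  \]
  that is, $T_r \ll XU^{-1/2}/r$. Summing over $r$, we obtain $T \ll XU^{-1/2}\log X$, and hence $S_2 \ll XU^{-1/2}(\log X)^2$.
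\end{proof}

\section{Proof of Theorem \ref{th1}: completion}

The function $\Phi_\rho$ is the sum of its Fourier series, whose coefficients are
\[
  \hat\Phi_\rho(0) = \rho, \qquad \hat\Phi_\rho(j) = \frac {\sin^2(\pi j\rho)}{\pi^2j^2\rho} \le \min\Big( \rho, \frac 1{\rho j^2} \Big) \quad (j \ne 0).
\]
They are non-negative and their sum is $\Phi_\rho(0) = 1$. Splitting the sum at $|j| = 1/\rho$, we also find that
\begin{equation}\label{mom}
  \sum_{j \in \mathbb Z} \hat\Phi_\rho(j)|j|^a \ll \rho^{-a} \qquad \text{for } a = \tfrac 16 \text{ and } a = \tfrac 23.
\end{equation}

Expand both factors in $B$. The pair $(h, j) = (0, 0)$ contributes $O(\eta\delta X)$, so Lemma \ref{l1} and \eqref{mom} yield
\begin{align*}
  B &\ll \eta\delta X + \sum_{h, j \in \mathbb Z} \hat\Phi_\eta(h)\hat\Phi_\delta(j) \big( (|h|X^c)^{2/3} + (|j|X)^{2/3} \big) \\
  &\ll \eta\delta X + (X^c/\eta)^{2/3} + (X/\delta)^{2/3}.
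\end{align*}
Up to constants and powers of $\log X$, the first term is $X^{2 - c}$ and the other two are $X^{2c/3}$. As $c < \frac 65$, it follows that $B \ll \eta\delta X$.

By Chebyshev's estimates, $\sum_{k \in I} \Lambda(k) \gg X$, and the proper prime powers contribute $O(X^{1/2})$ to this sum. Lemma \ref{l2} and \eqref{mom} give
\[
  A = \sum_{k \in I} \Lambda(k)\Phi_\delta(g(k)) + O\big( X^{1/2} \big)
  = \delta\sum_{k \in I} \Lambda(k) + O\big( \delta^{-1/6}X^{11/12}(\log X)^2 \big).
\]
In the same sense as before, the main term is $X^{2 - c}$ and the error term is $X^{(2c + 9)/12}$. The inequality $(2c + 9)/12 < 2 - c$ is exactly the hypothesis $c < \frac{15}{14}$, so $A \gg \delta X$. Both estimates in \eqref{goal} are now proved, and with them Theorem \ref{th1}. \qed

\end{document}
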